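\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bbm,mathtools,bm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{PropQ}{Property Q}

\newcommand{\ind}{\mathbbm 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof for the quantile process]{A short proof of the criterion for convergence in distribution of the quantile process in $\bm{L^1(0,1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beare and Kaji characterized the distributions whose quantile process converges in distribution in $L^1(0,1)$. We give a short, self-contained proof of their theorem, including the asymptotic linear representation and the validity of the bootstrap. Sufficiency is reduced to the continuity of translation in $L^1$, and necessity to a first moment estimate for a bounded random variable. Only finite-dimensional central limit theorems are used.
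\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an interval $J$, write $L^1(J)$ for the Banach space of Lebesgue integrable real functions on $J$, and $\lVert\cdot\rVert_1$ for its norm. The generalized inverse of a cumulative distribution function (cdf) $G$ is given by $G^{-1}(u)\coloneqq\inf\{x\in\R:G(x)\geq u\}$ for $u\in(0,1)$. Take an independent and identically distributed (iid) sample $X_1,\dots,X_n$ from a cdf $F$, denote its empirical cdf by $F_n$, and put $Q\coloneqq F^{-1}$ and $Q_n\coloneqq F_n^{-1}$. The purpose of this article is to simplify the proof of the theorem of \citet{BK26a}, according to which the following property is necessary and sufficient for the quantile process $\sqrt n(Q_n-Q)$ to converge in distribution in $L^1(0,1)$.

\begin{PropQ}
On every compact subinterval of $(0,1)$ the quantile function $Q$ is absolutely continuous, and
\begin{equation}\label{eq:moment}
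\int_0^1\sqrt{u(1-u)}\dd Q(u)<\infty.
\end{equation}
\end{PropQ}

Under Property Q, Beare and Kaji also identify the limit, obtain an asymptotic linear representation, and show that the bootstrap is valid. All of these assertions are proved below, under the same hypotheses.

The original proof of sufficiency uses the delta-method, an approach to quantile processes due to \citet{V72} and \citet{R76}, and earlier carried out in $L^1(0,1)$ under smoothness conditions by \citet{K19}. Its main part is a four-step verification of Hadamard differentiability, in which an integral kernel of variable width is truncated, renormalized, and estimated separately on two regions. The original proof of necessity rests on two results of \citet{BGM99}: a criterion for the stochastic boundedness of $\sqrt n\lVert F_n-F\rVert_1$, and the convergence of its moments. The closest later work we know of is \citet{BK26b}, on the P--P process. The method used there would give a second proof of sufficiency when $Q$ is bounded. It combines Donsker's theorem and the differentiability of inversion in the uniform norm with a further variable-width kernel estimate. The necessity argument in that article builds on the original one.

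Our proof of sufficiency starts from an integral formula for the difference of two quantile functions and from the Lipschitz bound that it implies. Both are due, in slightly different form, to \citet[Lemmas 2.2 and 2.3]{BK26a}, and we rederive each in a line. Beare and Kaji use the bound to replace a convergent sequence of perturbations of $F$ by its limit. We use it to replace an arbitrary perturbation by a \emph{simple function}. The perturbed $F$ need no longer be a cdf, but the integral formula still makes sense, and on each level set of the simple function it is a moving average of constant width. Moving averages converge in $L^1$, so no kernel estimates are needed.

For necessity we prove one inequality: there is a universal constant $c>0$ such that any limit $Z$ of the quantile process satisfies
\begin{equation}\label{eq:key}
\Prob\left(\int_K\lvert Z(u)\rvert\dd u\geq c\int_K\sqrt{u(1-u)}\dd Q(u)\right)\geq c\quad\text{for every compact }K\subset(0,1).
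\end{equation}
Large sets $K$ give \eqref{eq:moment}, and null sets $K$ give absolute continuity. As in \citet[Lemma 3.4]{BK26a}, we compare the quantile process locally with the empirical process. By truncating the latter we avoid all questions of uniform integrability. The passage from the mean of a bounded variable to a lower bound on a probability is a standard device, in the spirit of the Paley--Zygmund inequality and of \citet{J82}.

Section \ref{sec:diff} contains the deterministic part of the argument, and Section \ref{sec:Q} the proofs of sufficiency and necessity. The few facts about generalized inverses that we need are proved in Appendix \ref{sec:inv}. No result from the articles just cited is assumed.

\section{Differentiability of the generalized inverse}\label{sec:diff}

Let $I\coloneqq\{x\in\R:0<F(x)<1\}$. We represent elements of $L^1(I)$ by Borel functions on $\R$ that vanish outside $I$. For any cdf $G$ we have $G(x)<u$ if and only if $x<G^{-1}(u)$, by Lemma \ref{lem:inv}\ref{en:switch}. Hence
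\begin{equation}\label{eq:area}
G^{-1}(u)-Q(u)=\int_\R\big[\ind(G(x)<u)-\ind(F(x)<u)\big]\dd x\quad\text{for each }u\in(0,1),
\end{equation}
and for fixed $u$ the integrand does not change sign. Guided by \eqref{eq:area}, for $t>0$ and for \emph{every} $h\in L^1(I)$ we define
\begin{equation}\label{eq:Tt}
T_th(u)\coloneqq\frac1t\int_I\big[\ind(F(x)+th(x)<u)-\ind(F(x)<u)\big]\dd x,\quad u\in(0,1).
\end{equation}
Since $\int_0^1\lvert\ind(a<u)-\ind(b<u)\rvert\dd u\leq\lvert a-b\rvert$ for all real $a$ and $b$, Fubini's theorem shows that $T_th$ is a well-defined element of $L^1(0,1)$ and that
\begin{equation}\label{eq:Lip}
\lVert T_th_1-T_th_2\rVert_1\leq\lVert h_1-h_2\rVert_1\quad\text{for all }h_1,h_2\in L^1(I).
\end{equation}
By \eqref{eq:area},
\begin{equation}\label{eq:quotient}
T_th=t^{-1}\big[(F+th)^{-1}-Q\big]\quad\text{whenever }F+th\text{ is a cdf.}
\end{equation}

For the rest of this section suppose that $Q$ is locally absolutely continuous with density $q\geq0$, and put $Th\coloneqq-(h\circ Q)q$. Lemma \ref{lem:inv}\ref{en:subst} gives $\lVert Th\rVert_1=\lVert h\rVert_1$, so $T$ is a linear isometry from $L^1(I)$ into $L^1(0,1)$.

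\begin{theorem}\label{thm:diff}
If $Q$ is locally absolutely continuous, then $\lVert T_th-Th\rVert_1\to0$ as $t\downarrow0$, uniformly over $h$ in each compact subset of $L^1(I)$.
\end{theorem}

We first treat simple functions.

\begin{lemma}\label{lem:simple}
If $Q$ is locally absolutely continuous and $h\in L^1(I)$ takes finitely many values, then $\lVert T_th-Th\rVert_1\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:Tt} vanishes where $h$ does, so $T_t(h_1+h_2)=T_th_1+T_th_2$ whenever $h_1h_2=0$. We may therefore assume that $h=a\ind_A$, where $a\neq0$ and $A\subseteq I$ is a Borel set of finite measure. Let $g\coloneqq Th=-a(\ind_A\circ Q)q$, extended by zero to an element of $L^1(\R)$. By Lemma \ref{lem:inv}\ref{en:subst},
\begin{align*}
T_th(u)&=\frac1t\int_0^1\big[\ind(v<u-ta)-\ind(v<u)\big]\ind_A(Q(v))q(v)\dd v\\
&=\frac1{ta}\int_{u-ta}^ug(v)\dd v=\int_0^1g(u-sta)\dd s.
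\end{align*}
Thus $\lVert T_th-Th\rVert_1\leq\sup_{\lvert r\rvert\leq t\lvert a\rvert}\lVert g(\cdot-r)-g\rVert_1$, which tends to zero by the continuity of translation in $L^1(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Let $\epsilon>0$. Simple functions are dense in $L^1(I)$, so a compact set $C\subset L^1(I)$ is covered by finitely many $\epsilon$-balls centered at simple functions $h_1,\dots,h_m$. By \eqref{eq:Lip}, and because $T$ is an isometry,
\begin{equation*}
\sup_{h\in C}\lVert T_th-Th\rVert_1\leq2\epsilon+\max_{j\leq m}\lVert T_th_j-Th_j\rVert_1.
\end{equation*}
The maximum tends to zero by Lemma \ref{lem:simple}.
\end{proof}

The last step is the classical one by which Lipschitz continuity turns directional differentiability into Hadamard differentiability; see \citet{S90}. Indeed, Theorem \ref{thm:diff} shows that $T_{t_n}h_n\to Th$ whenever $t_n\downarrow0$ and $h_n\to h$ in $L^1(I)$. In view of \eqref{eq:quotient}, this recovers the Hadamard differentiability in \citet[Theorem 2.1]{BK26a}, without their requirement that $h$ be a continuous function of $F$.

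\section{The quantile process}\label{sec:Q}

\subsection{Preliminaries}\label{sec:prelim}

Let $F_n^\ast$ be the empirical cdf of an Efron bootstrap sample, that is, of $n$ draws with replacement from $X_1,\dots,X_n$, and let $Q_n^\ast$ be its generalized inverse. Let $B$ be a Brownian bridge. We abbreviate
\begin{gather*}
H_n\coloneqq\sqrt n(F_n-F),\qquad H_n^\ast\coloneqq\sqrt n(F_n^\ast-F_n),\qquad H\coloneqq B\circ F,\\
Z_n\coloneqq\sqrt n(Q_n-Q),\qquad Z_n^\ast\coloneqq\sqrt n(Q_n^\ast-Q_n),\qquad\sigma(u)\coloneqq\sqrt{u(1-u)}.
\end{gather*}
Almost surely $H_n$, $H_n^\ast$ and $H$ vanish outside $I$. Each of the five processes is jointly measurable, and so is a random element of the relevant separable $L^1$ space as soon as its paths are almost surely integrable.

For random elements $Y$ and $Y'$ of such a space, let
\begin{equation*}
d(Y,Y')\coloneqq\sup_\psi\lvert\E\psi(Y)-\E\psi(Y')\rvert\quad\text{and}\quad d^\ast(Y,Y')\coloneqq\E\sup_\psi\lvert\E^\ast\psi(Y)-\E\psi(Y')\rvert,
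\end{equation*}
where $\psi$ ranges over the $1$-Lipschitz functions with values in $[-1,1]$, and $\E^\ast$ is conditional expectation given the data. Convergence in distribution, written $Y_n\rightsquigarrow Y$, is equivalent to $d(Y_n,Y)\to0$ and implies that $(Y_n)$ is uniformly tight \citep[Chapter 11]{D02}. Convergence in distribution conditionally on the data in probability \citep[p.~333]{V98} amounts to $d^\ast(Y_n,Y)\to0$. It is clear that $d\leq d^\ast$, and that replacing either argument of $d$ or $d^\ast$, say $Y$, by $\tilde Y$ changes the value by at most $\E(\lVert Y-\tilde Y\rVert_1\wedge2)$.

\subsection{Sufficiency of Property Q}\label{sec:suff}

The following is Theorem 3.1 in \citet{BK26a}.

\begin{theorem}\label{thm:suff}
Suppose that Property Q holds and that $q$ is a density for $Q$. Then:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\lVert Z_n+(H_n\circ Q)q\rVert_1\to0$ in probability.\label{en:linear}
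\item $Z_n\rightsquigarrow-qB$ in $L^1(0,1)$.\label{en:clt}
\item $Z_n^\ast\rightsquigarrow-qB$ in $L^1(0,1)$ conditionally on the data in probability.\label{en:boot}
\end{enumerate}
\end{theorem}

We need the corresponding limit theorem for the empirical process. It is known; see \citet[Theorem 2.1]{BGM99} and, for the bootstrap, the reference given with Lemma 3.2 in \citet{BK26a}. We include a proof by the usual method of finite-dimensional approximation.

\begin{lemma}\label{lem:clt}
If \eqref{eq:moment} holds, then $H_n$, $H_n^\ast$ and $H$ are random elements of $L^1(I)$, and we have $d(H_n,H)\to0$ and $d^\ast(H_n^\ast,H)\to0$.
\end{lemma}

\begin{proof}
If $Y$ is any of $H_n$, $H_n^\ast$ and $H$, then
\begin{equation}\label{eq:var}
\E Y(x)^2\leq\sigma(F(x))^2\quad\text{and}\quad\E(Y(y)-Y(x))^2\leq F(y)-F(x)\quad\text{for }x\leq y.
\end{equation}
For $H_n$ and $H$ this follows from their covariance function $F(x\wedge y)-F(x)F(y)$. For $H_n^\ast$ the bounds hold conditionally with $F_n$ in place of $F$, and we take expectations, using the concavity of $\sigma^2$. In particular $\E\lVert Y\rVert_1\leq\int_\R\sigma(F(x))\dd x$, which is finite by \eqref{eq:moment} and Lemma \ref{lem:inv}\ref{en:image}.

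For $k\in\mathbb N$ define the step function $P_kY(x)\coloneqq Y(\lceil k^2x\rceil/k^2)\ind(x\in I,\lvert x\rvert\leq k)$. By \eqref{eq:var},
\begin{equation*}
\E\lVert Y-P_kY\rVert_1\leq\epsilon_k\coloneqq\int_{\lvert x\rvert>k}\sigma(F(x))\dd x+\int_{-k}^k\sqrt{F(x+k^{-2})-F(x)}\dd x.
\end{equation*}
Since $\int_\R[F(x+k^{-2})-F(x)]\dd x=k^{-2}$, the Cauchy--Schwarz inequality bounds the second integral by $\sqrt{2/k}$. Thus $\epsilon_k\to0$, while
\begin{equation*}
d(H_n,H)\leq2\epsilon_k+d(P_kH_n,P_kH)\quad\text{and}\quad d^\ast(H_n^\ast,H)\leq2\epsilon_k+d^\ast(P_kH_n^\ast,P_kH).
\end{equation*}
It remains to see that, for fixed $k$, the last term in each bound vanishes as $n\to\infty$. Since $P_kY$ is a fixed linear function of finitely many values of $Y$, only finite-dimensional distributions are involved. Those of $H_n$ converge to those of $H$ by the multivariate central limit theorem. Given the data, a finite vector of values of $H_n^\ast$ is a normalized sum of $n$ iid centered vectors with entries in $[-1,1]$, whose covariances $F_n(x\wedge y)-F_n(x)F_n(y)$ converge almost surely to those of $H$. By the Lindeberg--Feller theorem its conditional law almost surely has the same Gaussian limit, and bounded convergence completes the proof.
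\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Put $t_n\coloneqq n^{-1/2}$. By \eqref{eq:quotient}, almost surely
\begin{equation*}
Z_n=T_{t_n}H_n\quad\text{and}\quad Z_n+Z_n^\ast=T_{t_n}(H_n+H_n^\ast),
\end{equation*}
and so $Z_n$ and $Z_n^\ast$ belong to $L^1(0,1)$. By Lemma \ref{lem:clt}, the sequences $(H_n)$ and $(H_n^\ast)$ converge in distribution unconditionally. They are therefore uniformly tight in $L^1(I)$, and so is their sum. Theorem \ref{thm:diff} now shows that $Z_n-TH_n$ and $Z_n+Z_n^\ast-T(H_n+H_n^\ast)$ tend to zero in probability in $L^1(0,1)$. The first of these statements is \ref{en:linear}. Subtracting it from the second gives $\lVert Z_n^\ast-TH_n^\ast\rVert_1\to0$ in probability. As $T$ is an isometry, Lemma \ref{lem:clt} yields
\begin{align*}
d(Z_n,TH)&\leq\E(\lVert Z_n-TH_n\rVert_1\wedge2)+d(H_n,H)\to0,\\
d^\ast(Z_n^\ast,TH)&\leq\E(\lVert Z_n^\ast-TH_n^\ast\rVert_1\wedge2)+d^\ast(H_n^\ast,H)\to0.
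\end{align*}
Finally, $TH=-(B\circ F\circ Q)q=-qB$ almost everywhere by Lemma \ref{lem:inv}\ref{en:subst}. This proves \ref{en:clt} and \ref{en:boot}.
\end{proof}

\subsection{Necessity of Property Q}\label{sec:nec}

Because $Q_n$ is bounded, $Z_n$ takes values in $L^1(0,1)$ only if $Q$ is integrable. The next result is Theorem 3.2 in \citet{BK26a}, except that convergence is assumed only along a subsequence.

\begin{theorem}\label{thm:nec}
If $Q$ is integrable and $Z_n\rightsquigarrow Z$ in $L^1(0,1)$ along some subsequence, then Property Q holds.
\end{theorem}

We deduce it from the inequality announced in Section \ref{sec:intro}. Write $\nu(K)\coloneqq\int_K\sigma\dd Q$, and let $c\coloneqq\frac12\E(\lvert N\rvert\wedge1)>0$, where $N$ is a standard normal random variable.

\begin{lemma}\label{lem:key}
Under the hypotheses of Theorem \ref{thm:nec}, inequality \eqref{eq:key} holds.
\end{lemma}

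\begin{proof}
Fix a compact set $K\subset(0,1)$. Then $\nu(K)<\infty$, and we may assume that $\nu(K)>0$. Define
\begin{equation*}
S_n\coloneqq\int_{\{x:F(x)\in K\}}\big(\lvert H_n(x)\rvert\wedge\sigma(F(x))\big)\dd x.
\end{equation*}
Lemma \ref{lem:inv}\ref{en:image} gives $\int_{\{x:F(x)\in K\}}\sigma(F(x))\dd x=\nu(K)$, so $S_n\leq\nu(K)$. For each $x$ we have $H_n(x)\rightsquigarrow\sigma(F(x))N$ by the central limit theorem, so $\E S_n\to2c\nu(K)$ by dominated convergence. Since $\E S_n\leq c\nu(K)+\nu(K)\Prob(S_n\geq c\nu(K))$, it follows that
\begin{equation}\label{eq:Sn}
\liminf_{n\to\infty}\Prob\big(S_n\geq c\nu(K)\big)\geq c.
\end{equation}

For $\delta>0$ let $K_\delta$ be the set of points of $(0,1)$ within distance $\delta$ of $K$. If $F(x)\in K$, then the interval with endpoints $F(x)$ and $F_n(x)$ meets $K_\delta$ in a set of measure at least $\lvert F_n(x)-F(x)\rvert\wedge\delta$. The integrand in \eqref{eq:area} does not change sign, so for $n\geq\delta^{-2}$ Fubini's theorem gives
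\begin{align*}
\int_{K_\delta}\lvert Z_n(u)\rvert\dd u&=\sqrt n\int_\R\int_{K_\delta}\big\lvert\ind(F_n(x)<u)-\ind(F(x)<u)\big\rvert\dd u\dd x\\
&\geq\int_{\{x:F(x)\in K\}}\big(\lvert H_n(x)\rvert\wedge\sqrt n\,\delta\big)\dd x\geq S_n.
\end{align*}
The set of $f\in L^1(0,1)$ with $\int_{K_\delta}\lvert f(u)\rvert\dd u\geq c\nu(K)$ is closed. Hence \eqref{eq:Sn} and the portmanteau theorem imply that
\begin{equation*}
\Prob\left(\int_{K_\delta}\lvert Z(u)\rvert\dd u\geq c\nu(K)\right)\geq c.
\end{equation*}
As $\delta\downarrow0$ the sets $K_\delta$ decrease to $K$ and, since $Z$ has integrable paths, these events decrease to the event in \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Choose $M<\infty$ with $\Prob(\lVert Z\rVert_1\geq M)<c$. Then \eqref{eq:key} forces $c\nu(K)<M$ for every compact $K\subset(0,1)$, and letting $K$ increase to $(0,1)$ gives \eqref{eq:moment}. If $K$ is compact and Lebesgue null, then \eqref{eq:key} forces $\nu(K)=0$, and so $\int_K\mathrm dQ=0$. By inner regularity, the measure $\mathrm dQ$ vanishes on every Lebesgue null Borel subset of $(0,1)$. Thus $Q$ is locally absolutely continuous.
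\end{proof}

\appendix

\section{Generalized inverses}\label{sec:inv}

The facts below are standard. Recall that $Q$ is left-continuous and that the Lebesgue--Stieltjes measure $\mathrm dQ$ gives mass $Q(b)-Q(a)$ to $[a,b)$ for $0<a<b<1$.

\begin{lemma}\label{lem:inv}
For any cdf $F$, with $Q=F^{-1}$ and $I=\{x\in\R:0<F(x)<1\}$, the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item For $x\in\R$ and $u\in(0,1)$, the inequalities $F(x)<u$ and $x<Q(u)$ are equivalent.\label{en:switch}
\item For every Borel function $f\geq0$ on $(0,1)$ we have $\int_If(F(x))\dd x=\int_0^1f(v)\dd Q(v)$.\label{en:image}
\item If $Q$ is locally absolutely continuous with density $q$, then\label{en:subst}
\begin{equation*}
\int_If(x,F(x))\dd x=\int_0^1f(Q(v),v)q(v)\dd v
\end{equation*}
for every Borel function $f$ on $\R\times(0,1)$ that does not change sign. Moreover, $F(Q(v))=v$ for almost every $v$ with $q(v)\neq0$.
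\end{enumerate}
\end{lemma}

\begin{proof}
As $F$ is nondecreasing and right-continuous, $\{x:F(x)\geq u\}=[Q(u),\infty)$, which is \ref{en:switch}. Hence $\{x:a\leq F(x)<b\}=[Q(a),Q(b))$ for $0<a<b<1$. So $F$ carries Lebesgue measure on $I$ to $\mathrm dQ$, which is \ref{en:image}. For $x\in I$ and $u\in(F(x),1)$, part \ref{en:switch} gives $Q(F(x))\leq x<Q(u)$. If $Q$ is continuous, letting $u\downarrow F(x)$ shows that $Q(F(x))=x$. The formula in \ref{en:subst} is then \ref{en:image} applied to $v\mapsto\lvert f(Q(v),v)\rvert$. For the last assertion take $f(x,v)=\lvert F(x)-v\rvert$.
\end{proof}

\end{document}
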